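\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Real}{\mathop{\rm Re}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{A variational Gaussian Effective Potential with fermions:\\
two-sided bounds for the Higgs-Top sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact effective potential of the Higgs-Top model with a momentum cut-off is
bounded from both sides, with the fermion determinant kept in full. For any Yukawa
coupling and any number $N$ of fermions, the Gaussian Effective Potential (GEP)
becomes a true upper bound after an explicit shift of one quartic term and of an
additive constant. An explicit lower bound proves that the exact vacuum is stable.
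The error of the GEP is shown to vanish as $N\to\infty$, uniformly in the volume,
up to infinite Yukawa coupling and across the critical point. In the presence of a
source, the $1/N$ correction to the exact top mass is proved to be the one given
by the GEP, and it is negative when the top is light compared with the cut-off.
\end{abstract}

\maketitle

\section{Introduction}

The top quark is the only fermion of the Standard Model with a Yukawa coupling of
order one, and its loops govern the stability of the Higgs vacuum. The simplest
setting for their study beyond perturbation theory is the Higgs-Top model, where a
real scalar is coupled to $N$ Dirac fields. Lattice simulations of this model find
a stable vacuum at finite cut-off~\cite{kuti}, but they give no analytical control
of its dependence on the couplings.

For scalar theories the Gaussian Effective Potential (GEP)~\cite{GEP} gives such
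control, since it is both explicit and an upper bound on the exact potential. Its
direct extension to fermions only returns the one-loop term~\cite{stancu}.
Siringo~\cite{siringo}, following work with Marotta on the Hubbard
model~\cite{hubbard}, went further by integrating out the fermions and expanding
their determinant to second order in the Higgs fluctuation. The resulting potential
agrees with the lattice data, is stable, and predicts that fluctuations lower the
top mass. As noted in Ref.~\cite{siringo}, however, the truncation destroys the
variational bound and fails near the critical point. Its conclusions therefore
concern an approximation whose error is not controlled.

Later work has not removed this limitation. The method of stationary
variance~\cite{variance} includes fermions but gives no bound. Mean-field and
functional renormalization studies~\cite{gies} support stability, using either a
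constant background or a truncated flow. Rigorous results exist for the related
two-dimensional Gross-Neveu model at large $N$. Kopper, Magnen and
Rivasseau~\cite{KMR} proved mass generation by a cluster expansion, and Fabbri and
Goller~\cite{FG} recently proved long-range order on the lattice by reflection
positivity. We know of no corresponding control of the GEP in the Higgs-Top model.

In this paper the determinant is never truncated. We restore the variational bound
by averaging over the width of the trial Gaussian, and we supplement it with a
lower bound. Both bounds are explicit and hold for every $N$, including $N=3$. We
then prove that the GEP is exact through next-to-leading order in $1/N$, with an
error that is uniform in the Yukawa coupling and survives the critical point.
Finally we prove the reduction of the top mass for the exact theory at large $N$,
in the presence of a source. Neither cluster expansions nor reflection positivity
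are needed.

Section II contains the upper bound and Section III the lower bound. The GEP is
compared with the exact potential in Section IV. Section V deals with the top mass
and the strong coupling limit, and Section VI lists what remains open. The longer
estimates are collected in four appendices.

\section{A variational GEP for the Higgs-Top model}

We consider the Euclidean Lagrangian
\BE
{\cal L}=\frac12(\nabla\phi)^2+\frac12 m_B^2\phi^2+\frac{\lambda_B}{4!}\phi^4
+\sum_{j=1}^N\bar\psi_j(\gamma\cdot\nabla+y\phi)\psi_j ,
\EE
with Hermitian $\gamma$ matrices, $y>0$ and $\lambda_B\ge0$. If $\lambda_B=0$ we
require $m_B^2>0$. The cut-off is $\Lambda=1$, and space-time is a torus of volume
$\cV=L^4$, with $L$ larger than a fixed constant. The scalar is periodic, with
momenta $|k|\le1$. The fermions are antiperiodic, and $P$ projects on their momenta
$|p|\le1$. We write
\BE
\int_p=\frac1\cV\sum_{|p|\le1},\qquad \int_k=\frac1\cV\sum_{0<|k|\le1},\qquad
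(f,g)=\int fg\,d^4x,\qquad \|f\|^2=(f,f).
\EE
Functions of momentum also denote the corresponding Fourier multipliers.

In terms of $\sigma=y\phi$, integration of the fermions gives the action
$NS[\sigma]$, where
\BE
S[\sigma]=\int\Big[\frac z2(\nabla\sigma)^2+\frac r2\sigma^2+u\sigma^4\Big]d^4x
-\log\det A,\qquad A=P(\gamma\cdot\nabla+\sigma)P,
\EE
\BE
z=\frac1{Ny^2},\qquad r=\frac{m_B^2}{Ny^2},\qquad u=\frac{\lambda_B}{24Ny^4}.
\label{par}
\EE
The operator $A$ commutes with charge conjugation, which is antiunitary with square
$-1$. Hence $\det A\ge0$. Conjugation by $\gamma_5$ shows that $\det A$ is even in
$\sigma$. We allow $z=0$, which is the limit $y\to\infty$.

Let $\sigma=m+h$, where $h$ has zero mean. The constraint potential $W$ is
defined by
\BE
e^{-\cV W(m)}=\int\cD h\;e^{-NS[m+h]},
\EE
with one factor $d\xi/\sqrt{2\pi}$ for each orthonormal real mode. The exact
effective potential $V(m)$ is the convex envelope of $W$~\cite{constraint}. It is
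even, and so it is nondecreasing in $|m|$.

Let $R(p)=(p^2+m^2)^{-1}$ for $|p|\le1$ and $R(p)=0$ otherwise, and put
$I_F=\int_pR$. The classical plus one-loop potential is $NU$, with
\BE
U(m)=\frac r2m^2+um^4-2\int_p\log(p^2+m^2),\qquad
U'=ma,\qquad a=r+4um^2-4I_F .
\EE
The function $a$ increases with $m\ge0$. The one-loop top mass $m_0$ is the
smallest $m\ge0$ for which $a\ge0$. The propagator
$G=P(\gamma\cdot\nabla+m)^{-1}$ defines the polarization function and the inverse
Higgs propagator,
\BE
K(k)=\int_p{\rm tr}\,G(p)G(p+k),\qquad \Gamma(k)=zk^2+r+12um^2+K(k).
\EE
In Appendix A these are written as
\BE
\Gamma=Q+8um^2+\tfrac12(4m^2+k^2)\Pi,\qquad Q=zk^2+a+\Delta,
\label{split}
\EE
\BE
\Pi(k)=4\int_pR(p)R(p+k),\qquad
\Delta(k)=4\int_pR(p)\,1_{|p+k|>1}\ \ge\ c|k|\quad(|k|\le1).
\label{Delta}
\EE
Here and below, $c$ and $C$ are positive constants that depend only on upper bounds
for $u$ and $m$, unless stated otherwise. They never depend on $L$, $N$ or $z$.

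For a trial propagator $g(k)>0$, with $I_0=\int_kg$, the functional of
Ref.~\cite{siringo} is, up to a constant,
\BE
V_{GEP}[g]=NU+\frac12\int_k\big[N\Gamma g-\log g-1\big]+3NuI_0^2 .
\label{GEP}
\EE
Its minimum over $g$ is $V_{GEP}(m)$. There is one difference in the
regularization. Ref.~\cite{siringo} cuts only one of the two loop momenta in $K$,
while the projected determinant cuts both. The two kernels agree at $k=0$, and we
always use the second.

Let $\eta$ be a Gaussian field with covariance $g$, and let $\lambda_i$ be the
eigenvalues of $G\eta$. Apply Jensen's inequality with the trial field
$h=\sqrt\tau\,\eta$ and use the symmetry $\eta\to-\eta$. This gives
\BE
W\le NU+\frac12\int_k\big[\tau N(\Gamma-K)g-\log(\tau g)-1\big]+3\tau^2NuI_0^2
-\frac N{2\cV}\Big\langle\sum_i\log|1-\tau\lambda_i^2|\Big\rangle .
\label{jensen}
\EE
The logarithm is singular at the zeros of the determinant, so no polynomial in
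$\eta$ can bound it. But $W$ does not depend on $\tau$, and we may average
Eq.~(\ref{jensen}) over $\tau=1+\delta\cos\theta$, with $0<\delta<1$ and $\theta$
uniform. We denote this average by a bar.

By Jensen's formula for analytic functions,
$\overline{\log|x-\cos\theta|}\ge-\log2$ for every complex $x$, with equality on
$[-1,1]$. Therefore
\BE
\overline{\log|1-\tau\zeta|}\ge\log(\delta|\zeta|/2)
\label{cap}
\EE
for every complex $\zeta$, with equality at $\zeta_1=1/(1+\delta)$. It follows that
\BE
-\overline{\log|1-\tau\zeta|}-\Real\zeta\le C_\delta\min(|\zeta|,|\zeta|^2),
\qquad C_\delta=(1+\delta)^2\big[1+\log(2+2/\delta)\big].
\label{scalar}
\EE
Indeed, for $|\zeta|\ge\zeta_1$ the left side is at most
$\log(2+2/\delta)+|\zeta|$, by Eq.~(\ref{cap}). For $|\zeta|\le\zeta_1$ it equals
$\Real\sum_{n\ge2}\overline{\tau^n}\zeta^n/n$. The coefficients are positive, so
this is at most $|\zeta/\zeta_1|^2$ times its value at $\zeta_1$, and that value is
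below $\log(2+2/\delta)$.

We use Eq.~(\ref{scalar}) with $\zeta=\lambda_i^2$. The linear term gives
$\langle\sum_i\lambda_i^2\rangle=\cV\int_kKg$, which is the term kept in
Ref.~\cite{siringo}. For $2\le q\le4$ the rest is at most
$C_\delta\sum_i|\lambda_i|^q$. The inequalities of Weyl and of
Kato-Seiler-Simon~\cite{simon} state that
\BE
\sum_i|\lambda_i|^q\le\Tr|G\eta|^q\le4\int_pR^{q/2}\int|\eta|^qd^4x .
\EE
Moreover $\langle|\eta(x)|^q\rangle\le3I_0^{q/2}$,
$\overline{\tau^2}=1+\delta^2/2$ and
$-\overline{\log\tau}=-\log[(1+\sqrt{1-\delta^2})/2]\le\delta^2$. We have proved
the following.

\medskip\noindent{\bf Result 1 (variational bound).}
{\it For all $N$, $m$ and $g$, all $0<\delta<1$ and all $2\le q\le4$,}
\BE
V(m)\le W(m)\le V_+\equiv V_{GEP}[g]+\frac{\delta^2}2\Big(\int_k1+3NuI_0^2\Big)
+6C_\delta N I_0^{q/2}\int_pR^{q/2}.
\label{upper}
\EE

For $q=4$ the bound is the GEP itself, with an added constant and with the
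replacement
\BE
\lambda_B\to\lambda_B\big(1+\delta^2/2\big)+12\,C_\delta Ny^4\,\Pi(0)
\EE
in the $I_0^2$ term only. This single shift accounts for all the fermion loops
omitted in Ref.~\cite{siringo}. The functional is strictly convex and coercive in
$g$, so the gap equation has a unique positive solution at every $m$ and $L$. For
$q=3$ the last integral in Eq.~(\ref{upper}) is bounded uniformly in $L$ down to
$m=0$, and the bound remains useful at the critical point.

\section{Lower bound and stability of the vacuum}

Fix $m\ge0$ and put $\rho=\sigma^2-m^2$. On the range of $P$,
\BE
A^\dagger A=R^{-1}+P(\rho-\gamma\cdot\nabla\sigma)P-P\sigma(1-P)\sigma P .
\label{AA}
\EE
Define $X=R^{1/2}A^\dagger AR^{1/2}-1$ and $F(x)=x-\log(1+x)\ge0$. Since
$\Tr R\sigma(1-P)\sigma=(\sigma,\Delta\sigma)$, we have
$\Tr X=4I_F\int\rho-(\sigma,\Delta\sigma)$. Now use
$\log\det(1+X)=\Tr X-\Tr F(X)$, a decomposition familiar from the two-dimensional
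Yukawa model~\cite{seiler}. The terms linear in $\rho$ add up to
$\frac a2\int\rho$, and $\rho=2m(\sigma-m)+(\sigma-m)^2$. We obtain the identity
\BE
S[\sigma]=\cV U(m)+U'(m)\int(\sigma-m)\,d^4x+\cE,
\label{ident}
\EE
\BE
\cE=\tfrac12\big(\sigma-m,Q(\sigma-m)\big)+u\|\rho\|^2+\tfrac12\Tr F(X).
\label{E}
\EE
For $m\ge m_0$ all three terms of $\cE$ are non-negative, and $Q\ge c|k|$. We drop
the last two terms and integrate over the fields with any given mean $m'$:
\BE
W(m')\ge NU(m)+NU'(m)(m'-m)+\frac12\int_k\log(NQ).
\label{affine}
\EE
The right side is affine in $m'$, so it also bounds the convex envelope. For
$m'\ge m_0$ we choose $m=m'$. For $0\le m'<m_0$ we choose $m=m_0$, where $U'=0$.

\medskip\noindent{\bf Result 2 (lower bound).}
{\it Let $\bar m=\max(|m|,m_0)$. For all $N$ and all couplings,}
\BE
V(m)\ge V_-(\bar m),\qquad V_-=NU+\frac12\int_k\log(NQ).
\label{lower}
\EE

The kernel $Q=zk^2+r+4um^2-4\int_pR(p)1_{|p+k|\le1}$ increases with $m$. Hence the
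exact potential grows at least as fast as the one-loop potential, up to a constant,
and the exact vacuum is stable at every Yukawa coupling. A second vacuum at large
field is also excluded, since any minimum $m_t\ge m_0$ of $V$ obeys
\BE
N\big[U(m_t)-U(m_0)\big]\le V_+(m_0)-V_-(m_0).
\EE
The right side is explicit. With $g=1/(N\Gamma)$, $q=3$ and $\delta=1/2$, it is at
most $C$, by Eq.~(\ref{sums}).

\section{Comparison with the exact potential}

The two bounds differ at order $N^0$, which is the order of the Gaussian
correction itself. We now close this gap. For $m\ge m_0$ put
\BE
V_0=NU+U_1,\qquad U_1=\frac12\int_k\log(N\Gamma).
\EE
The trial propagator $g=1/(N\Gamma)$ has $I_0\le C/N$. Therefore
$V_0\le V_{GEP}(m)\le V_0+C/N$.

\medskip\noindent{\bf Result 3 (error of the GEP).}
{\it For $N\ge2$ and $\bar m=\max(|m|,m_0)$,}
\BE
|V(m)-V_{GEP}(\bar m)|\le C\,N^{-1/4}(\log N)^{3/2}.
\label{exact}
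\EE
{\it If $\bar m>0$, the right side may be replaced by
$C\bar m^{-2}\log(2+1/\bar m)\,(\log N/N)^{1/2}$. The constant depends only on
upper bounds for $u$ and $\bar m$.}
\medskip

The upper half follows from $V(m)\le V(\bar m)$ and Result 1, with
$g=1/(N\Gamma)$ and $\delta=1/N$. The error is $CN^{-1/2}\log N$ for $q=3$, and
$C\,\Pi(0)N^{-1}\log N$ for $q=4$.

For the lower half we use the following comparison inequality, proved in
Appendix B. Let $S_c$ be a function on $\mathbb R^n$ with bounded continuous
Hessian, and let $\langle\cdot\rangle$ be the average with weight $e^{-S_c}$,
assumed to have finite second moments. Let $e$ be integrable for this weight. Then
\BE
S_1(h)\ge S_c(\eta)+\big(\nabla S_c(\eta),h-\eta\big)-e(\eta)\quad\forall h,\eta
\quad\Longrightarrow\quad
-\log\!\int\! e^{-S_1}\ge-\log\!\int\! e^{-S_c}-\langle e\rangle .
\label{PL}
\EE
For Gaussian weights this is a dual form of Talagrand's transport
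inequality~\cite{talagrand}. That inequality has been used for mean-field free
energies~\cite{augeri} and for the large-$N$ $O(N)$ model~\cite{DS}. Its advantage
here is that the error is averaged with the trial weight, whose tails are known.

We thus need planes that lie below the action for all fields, including those with
domains of both signs. Fix $m\ge m_0$ and an infrared scale $0<\kappa\le1$. Put
$M=\max(m,\kappa)$ and $\ell=\log(2+1/M)$. Let $\tilde R$ and $\tilde\Pi$ be $R$
and $\Pi$ evaluated at the mass $M$. Set $\chi=1$ if $m\ge\kappa$ and $\chi=0$
otherwise, and define
\BE
\Gamma_1=\tfrac12k^2\tilde\Pi+2\chi m^2(\tilde\Pi+4u),\qquad
\tilde\Gamma=Q+\Gamma_1 .
\EE
Thus $\tilde\Gamma=\Gamma$ when $m\ge\kappa$. Let $B$ be a smooth vector field and
$f=\nabla\cdot B$, with $|B|,|f|,|\nabla f|\le\epsilon$ everywhere. Appendix C
shows that, if $C\ell\epsilon/M^2\le\omega\le\frac12$, then for every $\sigma$
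\BE
u\|\rho\|^2+\tfrac12\Tr F(X)\ge(f,\Gamma_1\sigma)-\tfrac12(f,\Gamma_1f)
-\omega\big(\cE+\|f\|^2+\|\nabla f\|^2\big).
\label{key}
\EE

Take $\omega=C_1\ell M^{-2}(\log N/N)^{1/2}$. We may assume $\omega\le\frac12$,
since otherwise $V_0-V_-\le C\le2C\omega$ and Result 2 suffices. Let $\eta$ be
Gaussian with covariance $(1+2\omega)/(N\tilde\Gamma)$, and write
$\eta=\nabla\cdot B_0$ with $B_0=\nabla(\nabla^2)^{-1}\eta$. Each component of
$B_0(x)$ has variance at most $(C/N)\int_k|k|^{-3}\le C/N$.

Let $B_1$ be obtained by clipping each component of $B_0$ at
$\pm C_2(\log N/N)^{1/2}$. We choose $C_2$ so that
$\langle|B_0(x)-B_1(x)|^2\rangle\le CN^{-3}$. Let $B=\varphi B_1$, where
$\varphi(k)$ is a fixed smooth multiplier, equal to $1$ for $|k|\le1$ and to $0$
for $|k|\ge2$. The kernel of $\varphi$ and its derivatives are integrable. Hence
Eq.~(\ref{key}) applies with $\epsilon=C(\log N/N)^{1/2}$, and this fixes $C_1$.

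We have $\eta-f=\nabla\cdot\varphi(B_0-B_1)$ and
$\|f\|+\|\nabla f\|\le C\|B_0\|$. Also $\Gamma_1\le C\ell$ for $|k|\le2$, and
$\|\nabla\sigma\|^2\le C\cE$ by Eq.~(\ref{Delta}). Replacing $f$ by $\eta$ in the
first two terms on the right of Eq.~(\ref{key}) therefore costs at most
$C\ell\|B_0-B_1\|(\cE^{1/2}+\|B_0\|)$. The first term of $\cE$ is at least
$(Q\eta,\sigma)-\frac12(\eta,Q\eta)$. Adding these bounds gives
\BE
(1+2\omega)\cE\ge(\tilde\Gamma\eta,\sigma)-\tfrac12(\eta,\tilde\Gamma\eta)-e,
\qquad e=C\omega\|B_0\|^2+\frac{C\ell^2}{\omega}\|B_0-B_1\|^2,
\EE
with $\langle e\rangle\le C\omega\cV/N$. Now apply Eq.~(\ref{PL}) to $S_1=N\cE$ and
$S_c=N(h,\tilde\Gamma h)/(2+4\omega)$. By Eq.~(\ref{ident}), for every $m'$,
\BE
W(m')\ge NU(m)+NU'(m)(m'-m)+\frac12\int_k\log(N\tilde\Gamma)-C\omega .
\EE
As in Section III, this affine bound passes to $V$.

If $\bar m>0$, the choice $\kappa=\min(\bar m,1)$ gives the second statement of
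Result 3. For the first statement take $\kappa=N^{-1/8}$, so that
$\omega\le CN^{-1/4}(\log N)^{3/2}$. When $m<\kappa$ we must still compare
$\tilde\Gamma$ with $\Gamma$. By Eqs.~(\ref{Delta}) and (\ref{sums}),
\BE
\int_k\log\frac\Gamma{\tilde\Gamma}\le
C\int_k\frac{m^2(1+\Pi)+k^2(\Pi-\tilde\Pi)}{|k|}
\le C\kappa^2+C\int_p(R-\tilde R)\le C\kappa^2\ell .
\EE
This is within the stated error, and Result 3 is proved.

No distance from the critical point was assumed. The estimate holds in the
symmetric phase, in the broken phase and at the one-loop transition, which for
$L\to\infty$ lies at $m_B/y=\sqrt N/(2\pi)$. It also covers $|m|<m_0$, where it
shows that the exact potential is flat within the error.

\section{Top mass and strong coupling limit}

The shift of the top mass is of order $1/N$, and Result 3 is too coarse to detect
it. We need the derivative of the potential.

\medskip\noindent{\bf Result 4 (equation of state).}
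{\it Fix $m>m_0$. Both one-sided derivatives of $V$ satisfy}
\BE
V'(m)=NU'(m)+U_1'(m)+{\cal O}(N^{-1/2})=V_{GEP}'(m)+{\cal O}(N^{-1/2}).
\label{eos}
\EE
{\it The constants may depend on $r$, $u$, $m$ and a positive lower bound for
$a(m)$, but not on $z$ or $L$.}
\medskip

In Appendix D we construct a smooth function $V_c$ such that, in a fixed
neighbourhood of $m$,
\BE
|V-V_c|\le CN^{-2},\qquad |V_c'-V_0'|\le CN^{-1/2}.
\label{Vc}
\EE
In that neighbourhood $\Gamma\ge a\ge c$, so $|V_0''|\le CN$. The derivatives of the
convex function $V$ lie between its left and right difference quotients of step
$t$. By Eq.~(\ref{Vc}), these differ from $V_0'(m)$ by at most
$C(N^{-1/2}+Nt+N^{-2}/t)$. The choice $t=N^{-3/2}$ gives the first equality in
Eq.~(\ref{eos}). For the second, stationarity in $g$ gives
$V_{GEP}'=NU'+\frac N2\int_kg\,\partial_m\Gamma$, where
$g^{-1}=N(\Gamma+12uI_0)$ and $I_0\le C/N$.

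Now add a source $-Nj\int\sigma$ to the action, with $j>0$. The exact top mass
$m_j$, defined as $y$ times the vev, minimizes $V-Njm$. The one-loop value $M_j$
solves $U'(M_j)=j$. Since $U''=\Gamma(0)>0$ and $V'$ is monotone, Eq.~(\ref{eos})
gives
\BE
m_j=M_j-\frac{M_j}{N\,\Gamma(0)}\int_k\frac{12u+\partial K/\partial m^2}{\Gamma(k)}
+{\cal O}(N^{-3/2}),
\label{shift}
\EE
where all kernels are evaluated at $M_j$.

Appendix A shows that there is an absolute constant $m_*>0$ such that, for
$L\to\infty$, $\partial K/\partial m^2>0$ whenever $0<m<m_*$ and $|k|\le1$. Hence,
for $M_j<m_*$ and $N$ large, \emph{the exact top mass and vev lie below their
one-loop values}, at every $z\ge0$. In the broken phase with $m_0<m_*$, the
coefficient of $1/N$ has a finite negative limit as $j\to0$. This is the reduction
found numerically in Ref.~\cite{siringo}.

Eq.~(\ref{shift}) also settles the behaviour at strong coupling. The one-loop mass
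then depends on $m_B/y$ alone, and the deviations from that curve reported in
Ref.~\cite{siringo} grow over the range of $y$ explored there. At fixed $m_B/y$,
the coupling enters Eq.~(\ref{shift}) only through $z$ and $u$, which tend to zero.
The error is uniform in this limit, and $\Gamma\ge a>0$ throughout. The deviations
therefore saturate at order $1/N$. Single-parameter scaling is recovered to this
order as $y\to\infty$, with the corrected curve given by Eq.~(\ref{shift}) at
$z=u=0$.

\section{Conclusions}

The GEP with fermions can be made a variational method without truncating the
determinant. Results 1 and 2 enclose the exact potential between explicit
expressions for any $N$ and any Yukawa coupling, and they prove that the vacuum is
stable. Results 3 and 4 show that the GEP gives the exact next-to-leading term of
the potential and, in a source, of the top mass.

Three limitations should be noted. First, Results 3 and 4 are asymptotic, and we
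have not evaluated their constants at $N=3$. Second, in Eq.~(\ref{shift}) the
source is removed after $N\to\infty$, so we do not prove spontaneous symmetry
breaking at finite $N$ and zero source. Third, the uniformity in $y$ rests on the
term $\Delta\ge c|k|$, which is produced by the sharp cut-off. A smooth regulator
would need a different estimate at $z=0$.

The averaging over the trial width uses only the eigenvalues of $G\eta$. It may
therefore be useful in other theories whose fermion determinant is positive.

\appendix

\section{Polarization function and its derivative}

Write $p'=p+k$, $R'=R(p')$, $x=p^2$ and $x'=p'^2$. The Dirac trace gives
$K=4\int_p(m^2-p\cdot p')RR'$. Since
$2(m^2-p\cdot p')=4m^2+k^2-(x+m^2)-(x'+m^2)$,
\BE
K=\tfrac12(4m^2+k^2)\Pi-4I_F+\Delta ,
\label{Ksplit}
\EE
which is Eq.~(\ref{split}).

For $0<|k|\le1$, a chain $\{p+nk:n\in\mathbb Z\}$ has at most $3/|k|$ points in the
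unit ball, and its last such point satisfies $|p+k|>1$. Hence
$\Delta\ge\frac43|k|(1+m^2)^{-1}\int_p1$, which is the bound in Eq.~(\ref{Delta}).

Comparison of sums with integrals gives, uniformly in $L$,
\BE
\int_p|p|^{-3}+\int_k|k|^{-3}\le C,\qquad
\int_p\frac1{p^2(p^2+M^2)}\le C\log(2+1/M),\qquad
\int_k\frac{\Pi}{|k|}\le C .
\label{sums}
\EE
The last bound follows from the first by H\"older's inequality with exponents $3/2$
and $3$. It implies $\int_k\log(\Gamma/Q)\le C$ for $m\ge m_0$.

Now let $L=\infty$. Differentiating Eq.~(\ref{Ksplit}) gives
\BE
\frac{\partial K}{\partial m^2}=4\int_pR^2R'\,(2x+x'-k^2-m^2)
=4\int_pR^2R'\,(3p^2+2p\cdot k-m^2).
\label{dK}
\EE
The singularities are at worst $|p|^{-3}$ and $|p'|^{-2}$, so this function is
continuous for $(k,m)\ne(0,0)$. It tends to $+\infty$ as
$\mu=(k^2+m^2)^{1/2}\to0$. Indeed, the region $|p|\le2\mu$ gives a bounded
contribution by scaling, while for $|p|\ge2\mu$ the last factor exceeds $p^2$ and
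the contribution grows like $\log(1/\mu)$. By compactness, the existence of $m_*$
follows once we prove positivity at $m=0$ for $0<|k|\le1$.

At $m=0$, rescale $p$ by $|k|$. The domain becomes $x,x'\le k^{-2}$, and the
integrand becomes $(2x+x'-1)/(x^2x')$. Its part symmetric in $x$ and $x'$ is
\BE
\frac{(x+x')(x+x'-1)+2xx'}{2x^2x'^2},
\EE
which is positive when $\max(x,x')\ge1$. The integral is therefore smallest at
$|k|=1$.

In that case let $\alpha$ and $\beta$ be the angles of the triangle with sides
$|p|,|p'|,1$, at the vertices $p=0$ and $p'=0$. Then
$|p|=\sin\beta/\sin(\alpha+\beta)$ and
$d^4p/(xx')=4\pi\sin\alpha\sin\beta\,d\alpha\,d\beta/\sin(\alpha+\beta)$. The
domain is $\alpha,\beta\ge0$, $\alpha+2\beta\le\pi$, $2\alpha+\beta\le\pi$. Up to a
positive factor the integral is
\BE
\iint\Big[\frac{3\sin\alpha\sin\beta}{\sin(\alpha+\beta)}-\sin2\alpha\Big]
\ge3\iint\sin\alpha\sin\beta-\iint\sin2\alpha
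=\frac54-\frac\pi4-\frac{3\sqrt3}{16}>0 .
\EE

\section{The comparison inequality}

We prove Eq.~(\ref{PL}) by the argument of Maurey and of Bobkov and
Ledoux~\cite{BLe}. The Pr\'ekopa-Leindler inequality states that, for $0<t<1$ and
non-negative measurable functions, the condition
$f_0((1-t)\eta+th)\ge f_1(\eta)^{1-t}f_2(h)^t$ for all $\eta,h$ implies
$\int f_0\ge(\int f_1)^{1-t}(\int f_2)^t$.

Let $H$ bound the Hessian of $S_c$, and put $e_t=e+tH|\eta|^2$. Taylor's formula
and the hypothesis give
\BE
S_c\big((1-t)\eta+th\big)\le(1-t)\Big[S_c(\eta)+\frac{t\,e_t(\eta)}{1-t}\Big]
+t\big[S_1(h)+tH|h|^2\big].
\EE
Apply the Pr\'ekopa-Leindler inequality, and then Jensen's inequality to the first
factor. The result is
$\log\int e^{-S_1-tH|h|^2}\le\log\int e^{-S_c}+\langle e_t\rangle$. The limit
$t\to0$ gives Eq.~(\ref{PL}).

\section{Supporting planes for the determinant}

We prove Eq.~(\ref{key}), and may assume that $\cE$ is finite. Let $Y$ be Hermitian
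with $\|Y\|\le t\le\frac12$. The inequality $\log\det Z\le\Tr(Z-1)$, applied to
$Z=(1-Y)^{1/2}(1+X)(1-Y)^{1/2}$, gives
\BE
\Tr F(X)\ge\Tr XY+\Tr[Y+\log(1-Y)]\ge\Tr XY-\tfrac12(1+2t)\Tr Y^2 .
\EE
For a real function $w$ and a real vector field $b$, choose
\BE
Y=R^{-1/2}\tilde R\,(w-\gamma\cdot b)\,\tilde RR^{-1/2},\qquad
t=M^{-2}\sup(|w|+|b|).
\EE
Since $\tilde R^2/R\le\tilde R\le M^{-2}$, we have $\|Y\|\le t$ and
$\Tr Y^2\le(w,\tilde\Pi w)+(b,\tilde\Pi b)$. We also have
$\tilde R(w-\gamma\cdot b)\tilde R\le tR$. The last term of Eq.~(\ref{AA}) thus
contributes at least $-t(\sigma,\Delta\sigma)\ge-2t\cE$ to $\Tr XY$.

Put $\Pi_u=\tilde\Pi+4u$ and use $\rho^2\ge2w\rho-w^2$. Then
\BE
u\|\rho\|^2+\tfrac12\Tr F(X)\ge\tfrac12(w,\Pi_u\rho)+\tfrac12(b,\tilde\Pi\nabla\sigma)
-\frac{1+2t}4\big[(w,\Pi_uw)+(b,\tilde\Pi b)\big]-t\cE .
\label{dual}
\EE
In position space $\tilde\Pi$ has the kernel $4\tilde R(x-x')^2$. So $\Pi_u$ is
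convolution with a positive measure, whose total mass $\Pi_0=\Pi_u(k=0)$ obeys
$c\le\Pi_0\le C\ell$.

If $\chi=0$, the choice $w=0$, $b=\nabla f$ gives Eq.~(\ref{key}). From now on let
$\chi=1$, so that $M=m$. Put $d=\big||\sigma|-m\big|$. We write
$\delta\sigma=\sigma(x)-\sigma(x')$, and similarly for other fields. The symbol
$\iint$ denotes integration over $x,x'$ with the kernel of $\Pi_u$.

\emph{Two a priori bounds.} When $p$ and $p'$ both lie in the ball,
$(R-R')^2\le4k^2RR'/m^2$. Adding the boundary terms and summing over all fermion
momenta,
\BE
\Pi(0)-\Pi(k)=\frac2\cV\sum_p(R-R')^2\le\frac{2k^2\Pi+\Delta}{m^2}
\le\frac{C\ell\Delta}{m^2}\qquad(|k|\le1).
\EE
Consequently
\BE
\iint(\delta\sigma)^2\le C\ell m^{-2}\cE .
\label{grad}
\EE

Next let $\psi=\min(\rho,m^2)$. Then $\psi\rho\ge\psi^2$ and $\psi\rho\ge m^2d^2$.
If $\delta\psi\ne0$, one of the two values of $|\sigma|$ is below $\sqrt2m$, so
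$|\delta\rho|\le|\delta\sigma|(2\sqrt2m+|\delta\sigma|)$. Together with
$|\delta\psi|\le\min(2\sqrt2m|\delta\sigma|,2m^2)$ this gives
$|\delta\psi\,\delta\rho|\le10m^2(\delta\sigma)^2$. Use Eq.~(\ref{dual}) with
$w=\psi/4$, $b=0$ and $t\le1/4$, noting that
\BE
(\psi,\Pi_u\rho)=\Pi_0(\psi,\rho)-\tfrac12\iint\delta\psi\,\delta\rho,\qquad
(\psi,\Pi_u\psi)\le\Pi_0(\psi,\rho).
\EE
With Eq.~(\ref{grad}), this yields
\BE
\Pi_0m^2\|d\|^2\le\Pi_0(\psi,\rho)\le C\ell\cE .
\label{well}
\EE

\emph{Choice of the plane.} Let $s$ be $\sigma$ clipped to $[-m,m]$. In
Eq.~(\ref{dual}) take $w=2sf$ and $b=\nabla f$, so that $t\le C\epsilon/m^2$. The
terms in $b$ give the part $\frac12k^2\tilde\Pi$ of $\Gamma_1$. The terms
proportional to $t$ are within the error allowed in Eq.~(\ref{key}). Two terms
remain.

The first is $\frac12(w,\Pi_u\rho)=\iint f(x)s(x)\rho(x')$. We have
$|\rho|\le2md+d^2$ and $|\delta s|\le\min(|\delta\sigma|,2m)$, so
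$|\delta s\,\rho(x')|\le m[(\delta\sigma)^2+3d(x')^2]$. By Eqs.~(\ref{grad}) and
(\ref{well}), replacing $s(x)$ by $s(x')$ costs at most $C\epsilon\ell\cE/m$. What
is left is
\BE
(\Pi_uf,s\rho)=2m^2(f,\Pi_u\sigma)-2m^2\big(\Pi_uf,\vartheta(\sigma)\big),\qquad
\vartheta(\sigma)=\sigma-\frac{s\rho}{2m^2}.
\EE
The function $\vartheta$ is continuously differentiable, with
$|\vartheta'|\le3d/m$. It records the sign of $\sigma$, and its gradient is
controlled by the action, as in the domain-wall estimate of Modica and
Mortola~\cite{MM}. Since $f=\nabla\cdot B$, integration by parts gives
\BE
2m^2\big|\big(\Pi_uf,\vartheta(\sigma)\big)\big|
\le6\epsilon\Pi_0\,m\|d\|\,\|\nabla\sigma\|\le C\epsilon\ell\cE .
\EE

The second term is $\frac14(w,\Pi_uw)=\iint f(x)f(x')s(x)s(x')$. We use
\BE
2[m^2-s(x)s(x')]=[m^2-s(x)^2]+[m^2-s(x')^2]+(\delta s)^2,\qquad
0\le m^2-s^2\le2md .
\EE
By Eqs.~(\ref{grad}) and (\ref{well}), this term differs from $m^2(f,\Pi_uf)$ by at
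most $C\epsilon\ell(\|f\|^2+\cE)+C\epsilon^2\ell m^{-2}\cE$. All the errors are
within that of Eq.~(\ref{key}), which is therefore proved.

\section{A convex comparison action}

We prove Eq.~(\ref{Vc}). In this appendix the constants may depend on the same
quantities as in Result 4, and $\|\cdot\|_n$ is the $L^n$ norm. Let $S_0$ be $S$
without its gradient term, and put $\Gamma_0=\Gamma-zk^2$. Both are defined for
fields of arbitrary momenta, and $\Gamma_0$ is bounded. For $\|f\|_\infty\le m/2$,
\BE
S_0[m+f]=\cV U+U'\!\int\! f+\tfrac12(f,\Gamma_0f)+\cT[f],\qquad
\cT=u\!\int(4mf^3+f^4)+\sum_{n\ge3}\frac{(-1)^n}n\Real\Tr(Gf)^n .
\EE
We have $\|G\|\le1/m$ and $\Tr|PfP|^n\le C\|f\|_n^n$. H\"older's inequality for
traces~\cite{simon} then gives
\BE
|\Tr Gf_1\cdots Gf_n|\le Cm^{-n}\prod_i\|f_i\|_{q_i},\qquad\sum_i1/q_i=1 .
\label{holder}
\EE
Hence, if $\|f\|_\infty\le2\epsilon\le m/2$,
\BE
|\cT|+|\partial_m\cT|\le C\|f\|_3^3,\qquad
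\|\nabla\cT\|\le C\|f\|_4^2,\qquad\|\nabla\cT\|_\infty\le C\epsilon^2,
\label{Tb}
\EE
and the Hessian of $\cT$ has norm at most $C\epsilon$.

Choose a smooth function $\Theta$ with $\Theta(t)=t$ for $|t|\le\epsilon$,
$|\Theta|\le2\epsilon$, $0\le\Theta'\le1$ and $|\Theta''|\le C/\epsilon$. Define
\BE
S_*[h]=\cV U+\tfrac12(h,\Gamma h)+\cT[\Theta(h)],\qquad
e^{-\cV V_c(m)}=\int\cD h\,e^{-NS_*[h]} .
\EE
For a small $\epsilon$, independent of $N$, the Hessian of $S_*$ is at least $a/2$.
Let $\eta$ be distributed with the weight $e^{-NS_*}$. Translation invariance gives
$\langle\eta(x)\rangle=0$. By Theorem 5.1 of Brascamp and Lieb~\cite{BL},
multiplying a Gaussian weight by a log-concave function does not increase the
centred absolute moments, of order $n\ge1$, of any linear functional. Therefore
\BE
\langle|\eta(x)|^n\rangle\le C_nN^{-n/2}.
\label{mom}
\EE
In particular, every moment of $|\eta(x)|1_{|\eta(x)|>\epsilon}$ decays faster than
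any power of $N$.

\emph{The derivative.} For a bounded even multiplier $D$, integration by parts
gives $N\langle(\nabla S_*,D\eta)\rangle=\cV\int_kD$. By Eqs.~(\ref{Tb}) and
(\ref{mom}), this implies
\BE
\frac N\cV\langle(\eta,\Gamma D\eta)\rangle=\int_kD+{\cal O}(N^{-1/2}).
\label{ibp}
\EE
We have $V_c'=N\langle\partial_mS_*\rangle/\cV$. Taking $D=\partial_m\Gamma/\Gamma$
and using Eq.~(\ref{Tb}) gives $V_c'=V_0'+{\cal O}(N^{-1/2})$.

\emph{Upper bound.} Use Jensen's inequality with the trial field $\tau\eta$, where
$\tau=1+\delta\cos\theta$ and $\delta=N^{-3}$. For every complex $\lambda$,
\BE
-\overline{\log|1+\tau\lambda|}\le
\Real\sum_{n=1}^6\frac{(-1)^n}n\overline{\tau^n}\lambda^n+C|\lambda|^7\log N .
\EE
This follows from the power series if $|\lambda|\le1/4$, and from Eq.~(\ref{cap})
otherwise. Let $\cT_6$ be $\cT$ truncated at sixth order. Weyl's inequality gives
\BE
\overline{S[m+\tau\eta]}\le\cV U+\tfrac12\overline{\tau^2}(\eta,\Gamma\eta)
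+\overline{\cT_6[\tau\eta]}+C\|\eta\|_7^7\log N .
\EE
Setting $\tau=1$ here, and in the entropy of the trial field, changes the bound on
$W$ by ${\cal O}(\delta^2)$, by Eq.~(\ref{mom}) and Eq.~(\ref{ibp}) with $D=1$.
Eqs.~(\ref{holder}) and (\ref{mom}) also give
$\langle|\cT_6[\eta]-\cT[\Theta(\eta)]|\rangle\le C\cV N^{-7/2}$. Jensen's
inequality is an equality for $S_*$ with the trial field $\eta$, so
\BE
V\le W\le V_c+CN^{-5/2}\log N .
\EE

\emph{Lower bound.} Put $f=\Theta(\eta)$. For any $\sigma$ let $b=\sigma-m-f$, and
let $A_0$ be $A$ evaluated at $m+f$. We use
$\log|\det(1+Y)|\le\Real\Tr Y+\frac12\Tr Y^\dagger Y$ with $Y=PbA_0^{-1}$. Since
$A_0^{-1}=G(1+fG)^{-1}$,
\BE
\Tr Y^\dagger Y\le4I_F(1-2\epsilon/m)^{-2}\|b\|^2 .
\EE
The classical potential exceeds its tangent at $m+f$ by at least
$[r/2+2u(m+f)^2]b^2$. These two remainders add up to at least
$(a/2-C\epsilon)\|b\|^2$. For small $\epsilon$ we therefore have
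\BE
S_0[\sigma]\ge S_0[m+f]+\big(\nabla S_0[m+f],b\big)+\frac a4\|b\|^2 .
\label{supp}
\EE

Write $\nabla S_0[m+f]=U'+\zeta+\xi$, with
\BE
\zeta=\Gamma_0\eta+\Theta'(\eta)\nabla\cT[f],\qquad
\xi=\Gamma_0(f-\eta)+[1-\Theta'(\eta)]\nabla\cT[f].
\EE
On the modes of $h$ we have $\nabla S_*=zk^2\eta+\zeta$. In Eq.~(\ref{supp}) use
$(\xi,b)+\frac a4\|b\|^2\ge-\|\xi\|^2/a$ and $b=(m'-m)+(h-\eta)+(\eta-f)$, where
$\sigma=m'+h$. Adding the tangent inequality for the convex gradient term, we find
\BE
S[m'+h]\ge S_*[\eta]+\big(\nabla S_*[\eta],h-\eta\big)
+(m'-m)\int(U'+\zeta)\,d^4x-e,
\EE
where $e=C\|\eta-f\|(\|\eta\|+\|\eta\|_4^2)+\|\xi\|^2/a$. Both $\eta-f$ and
$1-\Theta'(\eta)$ vanish where $|\eta|\le\epsilon$. So Eq.~(\ref{mom}) gives
$\langle e\rangle\le C\cV N^{-3}$.

By Eq.~(\ref{PL}), $W(m')\ge V_c(m)+J(m'-m)-CN^{-2}$ for all $m'$, with a slope $J$
that does not depend on $m'$. This affine bound passes to the convex envelope.
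Hence $V(m)\ge V_c(m)-CN^{-2}$, and Eq.~(\ref{Vc}) is proved.

\end{document}
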